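\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thma}{{\bf Theorem A}}
\newtheorem*{thmb}{{\bf Theorem B}}
\newtheorem*{thmc}{{\bf Theorem C}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cl}{\mathcal{C}_n}
\newcommand{\HC}{\mathcal{H}_n}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[The shifted $q$-hook formula by counting zeros]
{Spin invariants and the shifted $q$-hook formula by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
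We give a short proof of the theorem of Wan and Wang which expresses
the graded multiplicities of the simple Hecke-Clifford modules in
$\mathcal C_n\otimes S^*\mathbb C^n$ by a shifted $q$-hook formula.
Up to an explicit factor, the principal specialization of a Schur
$Q$-function is a polynomial in $t^a$, where $a$ is the length of the
first row. Once $a$ is allowed to be negative, all the zeros of this
polynomial are visible, and they give the hook lengths of that row.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $V=\C^n$ be the permutation module of the symmetric group $S_n$.
The graded multiplicity of a Specht module in the symmetric algebra
$S^*V$ is given by a $q$-hook formula (see Kirillov \cite{Ki}). A spin
counterpart was found by Wan and Wang \cite{WW1}. In it the group
algebra is replaced by the Hecke-Clifford superalgebra
$\HC=\Cl\rtimes\C S_n$, where $\Cl$ is the Clifford algebra on $n$
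generators. The simple $\HC$-modules $D^\la$ are labeled by the strict
partitions $\la$ of $n$.

Write $\ell(\la)$ for the length of $\la$, let $\delta(\la)\in\{0,1\}$
be its residue modulo $2$, and put $n(\la)=\sum_i(i-1)\la_i$. A cell
$(i,j)$ of the shifted diagram $\la^*$ has a content $c_{ij}$ and a
shifted hook length $h^*_{ij}$, recalled in Section~\ref{subsec:hooks}.
The main theorem of \cite{WW1} reads as follows.

\begin{thma}
For every strict partition $\la$ of $n$, the module $D^\la$ occurs in
$\Cl\otimes S^*V$ with graded multiplicity
\[
2^{-\frac{\ell(\la)+\delta(\la)}{2}}\,
\frac{t^{n(\la)}\prod_{(i,j)\in\la^*}(1+t^{c_{ij}})}
{\prod_{(i,j)\in\la^*}(1-t^{h^*_{ij}})}.
\]
\end{thma}

Theorem~A is a consequence of two further results of \cite{WW1} on the
Schur $Q$-function $Q_\la$. For a symmetric function $f$, we abbreviate
$f(t^\bullet)=f(1,t,t^2,\ldots)$ and
$f(t^\bullet;st^\bullet)=f(1,t,t^2,\ldots,s,st,st^2,\ldots)$.

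\begin{thmb}
Every strict partition $\la$ satisfies
\begin{equation}\label{eq:B}
Q_\la(t^\bullet)=
\frac{t^{n(\la)}\prod_{(i,j)\in\la^*}(1+t^{c_{ij}})}
{\prod_{(i,j)\in\la^*}(1-t^{h^*_{ij}})}.
\end{equation}
\end{thmb}

\begin{thmc}
For every strict partition $\la$ of $n$, the module $D^\la$ occurs in
$\Cl\otimes S^*V\otimes\wedge^*V$ with bi-graded multiplicity
\[
2^{-\frac{\ell(\la)+\delta(\la)}{2}}\,Q_\la(t^\bullet;st^\bullet),
\]
where $t$ records the degree in $S^*V$ and $s$ the degree in
$\wedge^*V$.
\end{thmc}

\subsection{}

Theorem~C is a character computation, and the difficulty lies in
Theorem~B. The earlier proofs known to us transfer this difficulty to
another product formula. In \cite{WW1}, a sliding bijection on marked
shifted tableaux reduces it to the hook formula for shifted reverse
plane partitions. Rosengren \cite[Proposition~3.1]{R} had obtained an
equivalent formula by taking a limit of a multiple basic hypergeometric
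series and summing it with an identity of Kawanaka \cite{Ka}. The third
proof, in \cite[\S 5]{WW2}, identifies $2^{-\ell(\la)}Q_\la^2$ with a
super Schur function of the double diagram of $\la$, and applies the
two-parameter hook formula for such functions (cf. \cite{KP}). One may
also compute the two-row case and then use both Schur's Pfaffian
expression for $Q_\la$ and the evaluation of the Pfaffian of
$\big((x_j-x_i)/(1-x_ix_j)\big)$ in \cite[Proposition~2.3]{St}.

\subsection{}

The purpose of this paper is to prove Theorem~B directly from the
definition of $Q_\la$, and to deduce Theorems~A and~C. No tableaux,
Pfaffians, summation identities or earlier hook formulas are needed.

Here is the argument. Write $\la=(a,\mu)$, fix $\mu$, and let $N=|\mu|$.
The function $Q_{(a,\mu)}$ makes sense for every integer $a$. Its
principal specialization is an explicit factor times a polynomial of
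degree at most $N$ in $x=t^a$. Each $j\in\{1,\ldots,N\}$ supplies a zero
of this polynomial: $x=t^j$ if $j$ is a part of $\mu$, and $x=t^{-j}$ if
it is not. This determines the polynomial up to a constant, which is
read off at $a=0$.

\subsection{}

The operators which define $Q_{(a,\mu)}$ for all $a$, and their
anticommutation relations, are due to Jing \cite{Ji}. The expansion
\eqref{eq:expand} and the vanishing for negative $a$ are also derived,
by Pfaffians, in Graf and Jing \cite[\S\S 3--4]{GJ}. We include the
short proofs of these known facts. Polynomial arguments of other kinds
were used to count standard shifted tableaux by Bandlow \cite{Ba}, who
verifies the one-cell recursion, and by Petrov \cite{Pe}, who
interpolates in several variables. The step which we have not found in
the literature is the count of zeros in the proof of
Theorem~\ref{thm:row}.

\subsection{}

Section~\ref{sec:special} contains a self-contained proof of Theorem~B.
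Theorems~C and~A are proved in Section~\ref{sec:mult}, where the only
quoted input is the classical description of the modules $D^\la$ and
their characters.

\section{The principal specialization, one row at a time}
\label{sec:special}

After recalling the shifted hooks and Jing's operators, we prove
Theorem~B by induction on the number of rows. For a strict partition
$\mu$, the notation $j\in\mu$ means that the positive integer $j$ is a
part of $\mu$.

\subsection{Shifted hooks}\label{subsec:hooks}

The shifted diagram of a strict partition $\la$ is
\[
\la^*=\{(i,j)\mid 1\le i\le\ell(\la),\ i\le j\le\la_i+i-1\}.
\]
The content of $(i,j)$ is $c_{ij}=j-i$. Its shifted hook consists of
the cell itself, the cells to its right in row $i$, the cells below it
in column $j$, and the whole of row $j+1$. The size of this hook is
$h^*_{ij}$. (This is the hook length in the double diagram, as used in
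\cite{WW1}.) We need the following standard description of one row,
cf. \cite[III, \S 8, Ex.~12]{Mac}.

\begin{lem}\label{lem:hooks}
If $\la=(a,\mu)$ is strict, the hook lengths in its first row are the
numbers $a+j$ with $j\in\mu$, and the numbers $a-j$ with $0\le j<a$,
$j\notin\mu$.
\end{lem}

\begin{proof}
Let $\ell=\ell(\la)$, and let $d_k$ be the number of cells in column
$k$. Then $h^*_{1k}=a-k+d_k+\la_{k+1}$, where $\la_i=0$ for $i>\ell$.
For $k<\ell$ we have $d_k=k$, so $h^*_{1k}=a+\la_{k+1}$.

For $\ell\le k\le a$ we have $h^*_{1k}=a-(k-d_k)$, and the numbers
$k-d_k$ increase strictly within $\{0,\ldots,a-1\}$. None of them is a
part of $\la$, because $\la_i\ge k-i+1>k-d_k$ for $i\le d_k$, while
$\la_i\le k-i<k-d_k$ for $d_k<i\le\ell$. As there are $a-\ell+1$ of
them, they exhaust $\{0,\ldots,a-1\}\setminus\mu$.
\end{proof}

\subsection{Schur $Q$-functions and Jing's operators}

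For a strict partition $\la$ of length $\ell$, the symmetric function
$Q_\la$ is given in $m\ge\ell$ variables by
\begin{equation}\label{eq:def}
Q_\la(z_1,\ldots,z_m)=2^\ell\sum_{k_1,\ldots,k_\ell}\ \prod_{i=1}^{\ell}
\Big(z_{k_i}^{\la_i}\prod_{j\notin\{k_1,\ldots,k_i\}}
\frac{z_{k_i}+z_j}{z_{k_i}-z_j}\Big),
\end{equation}
where $k_1,\ldots,k_\ell$ run over distinct elements of
$\{1,\ldots,m\}$. In particular $Q_\emptyset=1$.

Let $\Gamma=\Q[p_1,p_3,p_5,\ldots]$ be the ring generated by the odd
power sums in $z=(z_1,z_2,\ldots)$. For $f\in\Gamma$, denote by $f(z,y)$
the result of adjoining a variable $y$, that is, of replacing each $p_r$
by $p_r+y^r$. Since $r$ is odd, we have
\begin{equation}\label{eq:cancel}
f(z,y,-y)=f(z).
\end{equation}
Define $q_r\in\Gamma$, with $q_0=1$ and $q_r=0$ for $r<0$, by
\[
q(u)=\sum_{r\in\Z}q_ru^r=\prod_i\frac{1+z_iu}{1-z_iu}
=\exp\Big(\sum_{r\text{ odd}}\frac{2p_ru^r}{r}\Big).
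\]
Following \cite{Ji}, define linear operators $B_a$ on $\Gamma$, for
$a\in\Z$, by
\begin{equation}\label{eq:vertex}
B(u)f=\sum_{a\in\Z}(B_af)\,u^a=q(u)\,f(z,-1/u).
\end{equation}
Note that $B_a1=q_a$.

\begin{lem}[Jing]\label{lem:jing}
\begin{enumerate}
\item For every strict partition $\la$ of length $\ell$, we have
$Q_\la=B_{\la_1}\cdots B_{\la_\ell}1$. In particular $Q_\la\in\Gamma$.
\item For all $a,b\in\Z$, we have
$B_aB_b+B_bB_a=2(-1)^a\delta_{a+b,0}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\la=(a,\mu)$, and assume the statement for $\mu$. In $m\ge\ell$
variables, $B(u)Q_\mu$ is a rational function of $u$. It is bounded at
infinity, and its poles other than $0$ are at most simple and lie at the
points $1/z_k$. It is therefore a polynomial in $1/u$ plus
$\sum_kA_k/(1-z_ku)$, where by \eqref{eq:cancel}
\[
A_k=2\prod_{j\ne k}\frac{z_k+z_j}{z_k-z_j}\cdot
Q_\mu(z_1,\ldots,\widehat{z_k},\ldots,z_m).
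\]
As $a\ge1$, the coefficient of $u^a$ is $\sum_kA_kz_k^a$. This is
\eqref{eq:def} with its terms grouped according to $k_1=k$.

(2) For $f\in\Gamma$, the series $G(u,v)=q(u)q(v)f(z,-1/u,-1/v)$ is
symmetric in $u$ and $v$, and has finitely many terms of each total
degree in $u,v$. Applying \eqref{eq:vertex} twice gives
\[
B(u)B(v)f=G(u,v)\,\frac{1-v/u}{1+v/u}
=G(u,v)\Big(1+2\sum_{k\ge1}(-v/u)^k\Big).
\]
Hence $B(u)B(v)f+B(v)B(u)f=2G(u,v)\sum_{k\in\Z}(-v/u)^k$. The
coefficient of $u^av^b$ on the right is $2(-1)^b$ times the coefficient
of $u^{a+b}$ in $G(u,-u)$. Finally $G(u,-u)=f$, by \eqref{eq:cancel}
and $q(u)q(-u)=1$.
\end{proof}

\begin{cor}\label{cor:zeros}
Let $\mu$ be a strict partition and let $j\ge1$. Then
\[
B_jQ_\mu=0\ \text{ if }j\in\mu,\qquad
B_{-j}Q_\mu=0\ \text{ if }j\notin\mu,\qquad
B_0Q_\mu=(-1)^{\ell(\mu)}Q_\mu.
\]
\end{cor}

\begin{proof}
Write $Q_\mu=B_{\mu_1}B_{\mu_2}\cdots1$ and anticommute the additional
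operator to the right. The three cases end with $B_j^2=0$, with
$B_{-j}1=0$, and with $B_01=1$, respectively.
\end{proof}

\subsection{Adding a row}

Denote the principal specialization by $\ov f=f(t^\bullet)$. It is the
ring homomorphism $\Gamma\to\Q(t)$ with $\ov p_r=1/(1-t^r)$. The series
$\ov q(u)=\prod_{i\ge0}(1+t^iu)/(1-t^iu)$ satisfies
$(1-u)\,\ov q(u)=(1+u)\,\ov q(tu)$, which says that
\begin{equation}\label{eq:rec}
(1-t^r)\,\ov q_r=(1+t^{r-1})\,\ov q_{r-1}\qquad\text{for all }r\in\Z.
\end{equation}
In particular,
\begin{equation}\label{eq:onerow}
\ov q_a=\prod_{r=1}^a\frac{1+t^{r-1}}{1-t^r}\ne0\qquad\text{for }a\ge0.
\end{equation}

\begin{thm}\label{thm:row}
For every strict partition $\mu$ and every integer $a\ge0$,
\[
\ov{B_aQ_\mu}=\ov q_a\,\ov Q_\mu\,
\prod_{j\in\mu}\frac{t^j-t^a}{1-t^{a+j}}.
\]
\end{thm}

\begin{proof}
Let $N=|\mu|$. Since $Q_\mu$ has degree $N$, we can write
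$Q_\mu(z,-1/u)=\sum_{k=0}^Nf_ku^{-k}$ with $f_k\in\Gamma$. By
\eqref{eq:vertex},
\begin{equation}\label{eq:expand}
B_aQ_\mu=\sum_{k=0}^Nf_k\,q_{a+k}\qquad\text{for all }a\in\Z.
\end{equation}
For $a\ge-N$, put $w_a=\ov q_{a+N}\big/\prod_{j=1}^N(1+t^{a+j-1})$, a
nonzero element of $\Q(t)$. Descending from $k=N$ by means of
\eqref{eq:rec}, we get
\begin{equation}\label{eq:shift}
\ov q_{a+k}=w_a\prod_{j=1}^k(1+t^{j-1}t^a)\prod_{j=k+1}^N(1-t^jt^a)
\qquad(0\le k\le N).
\end{equation}
By \eqref{eq:expand} and \eqref{eq:shift}, there is a polynomial
$P\in\Q(t)[x]$ of degree at most $N$, independent of $a$, such that
\[
\ov{B_aQ_\mu}=w_a\,P(t^a)\qquad\text{for all }a\ge-N.
\]

Let $1\le j\le N$. By Corollary~\ref{cor:zeros}, $P(t^j)=0$ if
$j\in\mu$, and $P(t^{-j})=0$ if $j\notin\mu$. These are $N$ distinct
zeros, so for some $C\in\Q(t)$,
\[
P(x)=C\prod_{j\in\mu}(t^j-x)\prod_{1\le j\le N,\ j\notin\mu}(1-t^jx).
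\]
For $a\ge0$, divide $w_aP(t^a)$ by
$\ov q_a=w_a\prod_{j=1}^N(1-t^jt^a)$, which is the case $k=0$ of
\eqref{eq:shift}. This yields
\[
\ov{B_aQ_\mu}=C\,\ov q_a\prod_{j\in\mu}\frac{t^j-t^a}{1-t^{a+j}}.
\]
At $a=0$ the right side is $(-1)^{\ell(\mu)}C$, and the left side is
$(-1)^{\ell(\mu)}\ov Q_\mu$ by Corollary~\ref{cor:zeros}. Therefore
$C=\ov Q_\mu$.
\end{proof}

\subsection{Proof of Theorem~B}

\begin{proof}
Both sides of \eqref{eq:B} equal $1$ for the empty partition. Let
$\la=(a,\mu)$. By Lemma~\ref{lem:jing}(1), Theorem~\ref{thm:row} and
\eqref{eq:onerow},
\[
\ov Q_\la=\ov Q_\mu\cdot t^{|\mu|}\,
\frac{\prod_{c=0}^{a-1}(1+t^c)}{\prod_{j=0}^{a-1}(1-t^{a-j})}\,
\prod_{j\in\mu}\frac{1-t^{a-j}}{1-t^{a+j}}.
\]
Now $|\mu|=n(\la)-n(\mu)$, and the contents in the first row of $\la^*$
are $0,\ldots,a-1$. With Lemma~\ref{lem:hooks}, the identity becomes
\[
\ov Q_\la=\ov Q_\mu\cdot t^{n(\la)-n(\mu)}
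\prod_{k=1}^a\frac{1+t^{c_{1k}}}{1-t^{h^*_{1k}}}.
\]
The other rows of $\la^*$ form a translate of $\mu^*$ with the same
contents and hook lengths. Induction on $\ell(\la)$ finishes the proof.
\end{proof}

\begin{example}
Take $\mu=(2,1)$, so that $N=3$ and the zeros of $P$ are $t$, $t^2$ and
$t^{-3}$. For $a=4$, Theorem~\ref{thm:row} gives
\[
\frac{\ov Q_{(4,2,1)}}{\ov Q_{(2,1)}}
=\ov q_4\,\frac{(t-t^4)(t^2-t^4)}{(1-t^5)(1-t^6)}
=\frac{2t^3(1+t)(1+t^2)(1+t^3)}{(1-t^6)(1-t^5)(1-t^4)(1-t)}.
\]
The first row of $(4,2,1)^*$ indeed has hook lengths $6,5,4,1$.
\end{example}

\begin{rem}
Iterating Theorem~\ref{thm:row} gives
\[
Q_\la(t^\bullet)=\prod_i\ov q_{\la_i}
\prod_{i<j}\frac{t^{\la_j}-t^{\la_i}}{1-t^{\la_i+\la_j}},
\]
which is the form of Theorem~B found by Rosengren \cite{R}.
Lemma~\ref{lem:hooks} serves only to rewrite this product in terms of
hooks.
\end{rem}

\section{The graded multiplicities}\label{sec:mult}

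We now derive Theorems~C and~A from Frobenius reciprocity and a
Molien-type trace formula. This step is standard in nature. Compare
\cite[\S 5]{WW2}, where induction from $\C S_n$ to $\HC$ is expressed
through the characteristic maps.

\subsection{Characters of the Hecke-Clifford algebra}

The Clifford algebra $\Cl$ has odd generators $c_1,\ldots,c_n$, with
$c_i^2=1$ and $c_ic_j=-c_jc_i$ for $i\ne j$. In $\HC=\Cl\rtimes\C S_n$
the permutations are even, and $wc_iw^{-1}=c_{w(i)}$. All
$\HC$-modules are $\Z_2$-graded, and both even and odd homomorphisms
(and isomorphisms) are allowed. For an $S_n$-module $M$, the
$\HC$-module $\Cl\otimes M$ is the induced module
$\HC\otimes_{\C S_n}M$.

Let $O_n\subset S_n$ be the set of permutations all of whose cycles
have odd length. For $w\in O_n$ with cycle lengths $r_1,r_2,\ldots$, set
$p_w=p_{r_1}p_{r_2}\cdots\in\Gamma$. We use the following classical
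results of Sergeev \cite{Se} and J\'ozefiak \cite{Jo}; an exposition is
in \cite[\S\S 2--3]{WW2}. The superalgebra $\HC$ is semisimple. Its
simple modules $D^\la$, indexed by the strict partitions of $n$, satisfy
\begin{align}
\dim\Hom_{\HC}(D^\la,D^\mu)&=2^{\delta(\la)}\delta_{\la\mu},
\label{eq:schur}\\
\frac1{n!}\sum_{w\in O_n}\tr(w|D^\la)\,p_w
&=2^{-\frac{\ell(\la)-\delta(\la)}{2}}\,Q_\la.
\label{eq:char}
\end{align}
Formula \eqref{eq:char} is what attaches the label $\la$ to $D^\la$.

\begin{lem}\label{lem:mult}
For a finite dimensional $S_n$-module $M$, the multiplicity of $D^\la$
in $\Cl\otimes M$ equals
\[
\frac{2^{-\delta(\la)}}{n!}\sum_{w\in O_n}\tr(w|D^\la)\,\tr(w|M).
\]
\end{lem}

\begin{proof}
By \eqref{eq:schur} and Frobenius reciprocity, $2^{\delta(\la)}$ times
the multiplicity is
\[
\dim\Hom_{\HC}(\Cl\otimes M,D^\la)=\dim\Hom_{S_n}(M,D^\la)
=\frac1{n!}\sum_{w\in S_n}\tr(w|D^\la)\,\tr(w|M),
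\]
since the characters of $S_n$ are real. Suppose that $w$ has a cycle
$(i_1\,\ldots\,i_r)$ of even length, and put $c=c_{i_1}\cdots c_{i_r}$.
Then $wcw^{-1}=-c$, so $c^{-1}wc=-w$ and $\tr(w|D^\la)=0$. Thus only the
terms with $w\in O_n$ remain.
\end{proof}

\subsection{Proofs of Theorems~C and~A}

\begin{proof}[Proof of Theorem~C]
The bi-graded trace of $w\in S_n$ on $S^*V\otimes\wedge^*V$ is
$\det_V(1+sw)/\det_V(1-tw)$. A cycle of odd length $r$ contributes to
this quotient the factor
\[
\frac{1+s^r}{1-t^r}=p_r(t^\bullet;st^\bullet).
\]
For $w\in O_n$, the trace is therefore $p_w(t^\bullet;st^\bullet)$.
Apply Lemma~\ref{lem:mult} in each bi-degree and use \eqref{eq:char}.
The bi-graded multiplicity of $D^\la$ is
\[
\frac{2^{-\delta(\la)}}{n!}\sum_{w\in O_n}\tr(w|D^\la)\,
p_w(t^\bullet;st^\bullet)
=2^{-\frac{\ell(\la)+\delta(\la)}{2}}\,Q_\la(t^\bullet;st^\bullet).
\qedhere
\]
\end{proof}

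\begin{proof}[Proof of Theorem~A]
The part of exterior degree zero in Theorem~C shows that $D^\la$ has
graded multiplicity $2^{-(\ell(\la)+\delta(\la))/2}Q_\la(t^\bullet)$ in
$\Cl\otimes S^*V$. Theorem~B evaluates this expression.
\end{proof}

\begin{thebibliography}{WW2}

\bibitem[Ba]{Ba} J.~Bandlow, {\em An elementary proof of the hook
formula}, Electron. J. Combin. {\bf 15} (2008), \#R45.

\bibitem[GJ]{GJ} J.~Graf and N.~Jing, {\em Pfaffian formulation of
Schur's $Q$-functions}, arXiv:2405.13137.

\bibitem[Ji]{Ji} N.~Jing, {\em Vertex operators, symmetric functions,
and the spin group $\Gamma_n$}, J. Algebra {\bf 138} (1991), 340--398.

\bibitem[Jo]{Jo} T.~J\'ozefiak, {\em A class of projective
representations of hyperoctahedral groups and Schur $Q$-functions},
Topics in Algebra, Banach Center Publ. {\bf 26}, Part 2, PWN, Warsaw,
1990, 317--326.

\bibitem[Ka]{Ka} N.~Kawanaka, {\em A $q$-series identity involving Schur
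functions and related topics}, Osaka J. Math. {\bf 36} (1999), 157--176.

\bibitem[Ki]{Ki} A.~A.~Kirillov, {\em Polynomial covariants of the
symmetric group and some of its analogues}, Funct. Anal. Appl. {\bf 18}
(1984), 63--64.

\bibitem[KP]{KP} A.~A.~Kirillov and I.~Pak, {\em Covariants of the
symmetric group and its analogues in Weyl algebras}, Funct. Anal. Appl.
{\bf 24} (1990), 172--176.

\bibitem[Mac]{Mac} I.~G.~Macdonald, {\em Symmetric functions and Hall
polynomials}, second edition, Clarendon Press, Oxford, 1995.

\bibitem[Pe]{Pe} F.~Petrov, {\em Polynomial approach to explicit
formulae for generalized binomial coefficients}, arXiv:1504.01007.

\bibitem[R]{R} H.~Rosengren, {\em Schur $Q$-polynomials, multiple
hypergeometric series and enumeration of marked shifted tableaux},
J. Combin. Theory Ser. A {\bf 115} (2008), 376--406.

\bibitem[Se]{Se} A.~Sergeev, {\em The tensor algebra of the identity
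representation as a module over the Lie superalgebras
$\mathfrak{gl}(n,m)$ and $Q(n)$}, Math. USSR Sbornik {\bf 51} (1985),
419--427.

\bibitem[St]{St} J.~Stembridge, {\em Nonintersecting paths, Pfaffians,
and plane partitions}, Adv. Math. {\bf 83} (1990), 96--131.

\bibitem[WW1]{WW1} J.~Wan and W.~Wang, {\em Spin invariant theory for
the symmetric group}, J. Pure Appl. Algebra {\bf 215} (2011),
1569--1581; arXiv:1002.0272.

\bibitem[WW2]{WW2} J.~Wan and W.~Wang, {\em Lectures on spin
representation theory of symmetric groups}, Bull. Inst. Math. Acad. Sin.
(N.S.) {\bf 7} (2012), 91--164; arXiv:1110.0263.

\end{thebibliography}

\end{document}
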